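\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}
    \newtheorem{lem}[thm]{Lemma}
    \newtheorem{prop}[thm]{Proposition}
    \newtheorem{fact}[thm]{Fact}
    \newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
    \newtheorem{defn}[thm]{Definition}

\newcommand{\cl}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\J}{{\mathscr J}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\renewcommand{\L}{{\mathfrak L}}
\newcommand{\Pos}{{\mathfrak P}}
\newcommand{\uo}{^{(1)}}

\title[Intervals of the clone lattice]
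    {Algebraic lattices are monoidal intervals of the clone lattice over an infinite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an infinite set. We prove that every algebraic lattice with at most $2^{|X|}$ compact elements is isomorphic to an interval of the clone lattice $\Cl(X)$, and even to the interval of all clones with a given unary part. Every such lattice is also an interval of the lattice of transformation monoids on $X$, and of the lattice of permutation groups on $X$. In each case no other lattices occur. This answers questions of Pinsker, of Goldstern and Pinsker, and of Pinsker and Shelah.
\end{abstract}

\maketitle

\section{Which lattices are intervals of the clone lattice?}

Let $X$ be an infinite set, and let $\O$ be the set of operations on $X$ of finite positive arity. A \emph{clone} is a subset of $\O$ which contains the projections and is closed under composition. Under inclusion, the clones on $X$ form an algebraic lattice $\Cl(X)$ with $2^{|X|}$ compact elements. So do the transformation monoids on $X$ and the permutation groups on $X$; we call these lattices $\Mon(X)$ and $\Gr(X)$. An interval $[a,b]$ of an algebraic lattice is algebraic, its compact elements being the joins $a\vee c$ with $c\leq b$ compact. Hence every interval of one of the three lattices is algebraic and has at most $2^{|X|}$ compact elements.

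Several results point towards a converse. Pinsker \cite{Pin07} embedded every algebraic lattice with at most $2^{|X|}$ compact elements into $\Cl(X)$, preserving all non-empty joins and meets. He asked whether the image can be made an interval; this is also Problem~A of the survey \cite{GP08}, whose Problem~B asks the same for $\Mon(X)$. Pinsker and Shelah \cite{PS13} improved the embedding theorem from $\Cl(X)$ to $\Mon(X)$. They left open both the existence of such embeddings into $\Gr(X)$ and the interval problem for all three lattices. As they point out, a theorem of T\r{u}ma \cite{Tum89} provides intervals of $\Gr(X)$ for lattices with at most $|X|$ compact elements.

A more demanding version of the question concerns \emph{monoidal intervals}. The monoidal interval of a monoid $\M\in\Mon(X)$ consists of all clones whose set of unary operations is exactly $\M$. These intervals partition $\Cl(X)$. It was shown in \cite{Pin08} that one obtains a monoidal interval by adding a new least element to any distributive, algebraic and dually algebraic lattice with at most $2^{|X|}$ completely join irreducible elements. The same paper asks whether every algebraic lattice with at most $2^{|X|}$ compact elements is a monoidal interval. Our main theorem says that this is so.

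\begin{thm}\label{THM:main}
Let $X$ be infinite, and let $\L$ be an algebraic lattice with at most $2^{|X|}$ compact elements. Then there is a transformation monoid on $X$ whose monoidal interval is isomorphic to $\L$.
\end{thm}

Together with two short arguments in Section~\ref{SEC:groups}, this settles all of the above questions.

\begin{thm}\label{THM:all}
For an infinite set $X$ and a lattice $\L$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\L$ is algebraic and has at most $2^{|X|}$ compact elements.
\item[(ii)] $\L$ is isomorphic to a monoidal interval of $\Cl(X)$.
\item[(iii)] $\L$ is isomorphic to an interval of $\Cl(X)$.
\item[(iv)] $\L$ is isomorphic to an interval of $\Mon(X)$.
\item[(v)] $\L$ is isomorphic to an interval of $\Gr(X)$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{THM:main} is self-contained; T\r{u}ma's theorem is needed only for (v). As in \cite{Pin07}, we attach an operation to each compact element of $\L$, and let auxiliary operations enforce the relations $p\leq q\vee r$. We tell $2^{|X|}$ operations apart by the device behind Hausdorff's construction of independent families; such families are also used in \cite{Pin07} and \cite{PS13}. Ranks with values in a semilattice are a familiar tool for representing lattices by subgroups, see \cite{RT08}.

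\subsection{Notation}
We put $\kappa=|X|$ and write $D$ for the set of finite subsets of $\kappa$. The clone of projections is $\J$, the clone generated by $\F\subseteq\O$ is $\cl{\F}$, and $\C\uo$ is the set of unary operations of a clone $\C$. For a monoid $\M$, we let $\Pol(\M)$ consist of those $f\in\O$ for which $f(g_1,\ldots,g_n)\in\M$ whenever $g_1,\ldots,g_n\in\M$. Every clone $\C$ with $\C\uo=\M$ lies between $\cl{\M}$ and $\Pol(\M)$.

\section{Proof of the main theorem}

The compact elements of $\L$ form a join-semilattice $\Pos$ with least element $0$. We refer to the non-zero elements of $\Pos$ as \emph{labels}. An \emph{ideal} of $\Pos$ is a non-empty downward closed subset which is closed under finite joins. We use the following standard fact (see \cite{Gra78}).

\begin{fact}\label{FACT:ideals}
The ideals of $\Pos$, ordered by inclusion, form a lattice isomorphic to $\L$.
\end{fact}

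The elements of $X$ will be stacks. For each label $p$ there will be a binary operation $b_p$ which pushes onto its first argument some information about the second, marked with $p$. Unary operations will rewrite the top of a stack, so as to make every operation of our clones equivalent either to a unary one or to some $b_p$. We first describe the rewriting formally.

There are two kinds of \emph{symbols}, and each symbol has a \emph{level}. The \emph{transparent} symbols are $\ell^m_i$ $(1\leq i\leq m)$, of level $0$, and the \emph{guards} $v^N_j$ $(N,j\geq 1)$, of level $N$. The \emph{opaque} symbols are $e$, of level $0$, and the \emph{rules}, which are introduced in Definition~\ref{DEF:rules}. Let $K$ be the set of finite, possibly empty, strings of transparent symbols.

An \emph{address} is an expression $kx_j$ or $ko$, where $k\in K$, $x_j$ is one of the variables $x_1,x_2,\ldots$, and $o$ is a constant. A \emph{record} is a pair $(p,\eta)$ of a label and an address. A \emph{letter} is a symbol or a record; records count as opaque letters. A \emph{word} is a finite string of letters, and a \emph{term} is an expression $wx_m$, where $w$ is a word. The level of an address, word or term is the largest level of a symbol in it, including the symbols inside addresses; it is $0$ if there are none. Given addresses $\bar\eta=(\eta_1,\eta_2,\ldots)$, we write $w[\bar\eta]$ for the word obtained from $w$ by replacing every address $kx_j$ by $k\eta_j$, and call it an \emph{instance} of $w$.

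\begin{defn}
A record in a term $t=wx_m$ is \emph{foreign} iff its address contains a variable other than $x_m$. The \emph{rank} $\rk(t)\in\Pos$ is the join of the labels of the foreign records of $t$.
\end{defn}

Every rule $u$ will come with two words $L_u$ and $R_u$. A term is \emph{reduced} iff no occurrence of a rule $u$ in it is immediately followed by an instance of $L_u$. This condition refers only to the rules which occur in the term, so the following recursion makes sense.

\begin{defn}\label{DEF:rules}
Let $N\geq 1$, and suppose that the rules of level less than $N$ have been defined. The rules of level $N$ are the following new symbols.
\begin{enumerate}
\item[(a)] For every reduced term $t=wx_m$ of level less than $N$ and every label $p\leq\rk(t)$ there is an \emph{extraction rule} $u$ with
$$
L_u=w[\bar\eta]\,v^N_m\,e,\qquad R_u=(p,x_1),
$$
where $\eta_m=v^N_mo$, and $\eta_j=v^N_jx_1$ for $j\neq m$.
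\item[(b)] Let $w$ be a word of level less than $N$ which begins and ends with an opaque letter. Suppose that its records are $(p_1,x_1),\ldots,(p_r,x_r)$, where $r\geq 1$, each occurring once and in any order. For every such $w$ there is a \emph{sorting rule} $u$ with
$$
L_u=(p_1,x_1)\cdots(p_r,x_r),\qquad R_u=w.
$$
\end{enumerate}
\end{defn}

If $u$ has level $N$, then all symbols in $L_u$ and $R_u$ have level at most $N$, and all rules in them have level less than $N$. Both words end with an opaque letter, and $R_u$ also begins with one.

There are at most $2^\kappa$ labels, and hence at most $2^\kappa$ rules. Choose pairwise distinct sets $A_s\subseteq\kappa$, one for every label or rule $s$. We say that $d\in D$ \emph{separates} a set $S$ of labels and rules iff the sets $A_s\cap d$, $s\in S$, are pairwise distinct. Every finite $S$ is separated by some $d\in D$.

We turn to the base set. Only its cardinality matters, so we may take $X$ to be the smallest set which contains all strings $\sigma_1\cdots\sigma_r\beta$, $r\geq 0$, of the following form.
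\begin{itemize}
\item The \emph{base} $\beta$ is either an element of $D$ or a \emph{tuple} $\cl{\varepsilon;a_1,\ldots,a_m}$, where $\varepsilon\in\{0,1\}$, $m\geq 1$ and $a_1,\ldots,a_m\in X$.
\item Each \emph{entry} $\sigma_i$ is either a transparent symbol or one of the \emph{opaque entries} $e$, $\mathsf r(N,\gamma)$, $\mathsf b(\gamma,y)$, where $N\geq 1$, $\gamma\in D$ and $y\in X$.
\end{itemize}
These are formal expressions, equal only if they are identical. They can be viewed as finite trees with nodes from a set of size $\kappa$, so $|X|=\kappa$. We denote concatenation by a dot, and interpret the constant $o$ as the base $\emptyset\in D$.

The \emph{index} $\ind(z)\in D$ of $z\in X$ is the base of $z$ if this base lies in $D$, and $\emptyset$ otherwise. To define the \emph{name} $\nu(z)$, write $z=k\cdot z'$ with $k\in K$ as long as possible, and put
$$
\nu(z)=\begin{cases} z&\text{if $z'$ is a base},\\ k\cdot o&\text{if $z'$ begins with an opaque entry.}\end{cases}
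$$
Observe that $\nu(k\cdot z)=k\cdot\nu(z)$ for all $k\in K$ and $z\in X$.

Now we define operations on $X$. Set $v^N_j(z)=v^N_j\cdot z$ and $e(z)=e\cdot z$, and
$$
\ell^m_i(z)=\begin{cases}a_i&\text{if $z$ is a tuple $\cl{\varepsilon;a_1,\ldots,a_m}$},\\ \ell^m_i\cdot z&\text{otherwise.}\end{cases}
$$
A string $k\in K$ acts as the composite of its symbols, the rightmost being applied first. Thus $k(z)=k\cdot z$ unless $z$ is a tuple, that is, a tuple base without any entries. For every label $p$ set
$$
b_p(z,y)=\mathsf b(A_p\cap\ind(z),\nu(y))\cdot z.
$$

Let $\bar a=(a_1,a_2,\ldots)$ be an assignment of elements of $X$ to the variables. The \emph{value} $\eta(\bar a)$ of an address $\eta$ is $\nu(k(a_j))$ if $\eta=kx_j$, and $k\cdot o$ if $\eta=ko$. The record $(p,\eta)$ acts on $X$ by
$$
z\mapsto\mathsf b(A_p\cap\ind(z),\eta(\bar a))\cdot z.
$$
In particular, $(p,kx_j)$ acts as $z\mapsto b_p(z,k(a_j))$. For a word $w$, we write $w(\bar a;z)$ for the result of applying its letters to $z$ from right to left. Here a rule $u$ of level $N$ acts by the following operation, defined by recursion on $N$:
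$$
u(y)=\begin{cases}R_u(\bar a;z)&\text{if $y=L_u(\bar a;z)$ for some $\bar a$ and $z$},\\ \mathsf r(N,A_u\cap\ind(y))\cdot y&\text{otherwise.}\end{cases}
$$

\begin{lem}\label{LEM:injective}
\begin{enumerate}
\item[(i)] Every rule $u$ is well-defined and injective. If $N$ is its level, then $u(y)$ has the same base as $y$, and begins with an opaque entry which is not of the form $\mathsf r(N',\gamma)$ with $N'>N$.
\item[(ii)] Let $w$ be a word which is empty or ends with an opaque letter. Then $w(\bar a;z)$ has the same base as $z$. Moreover, $w(\bar a;z)=w(\bar a';z')$ iff $z=z'$ and $\eta(\bar a)=\eta(\bar a')$ for all addresses $\eta$ in $w$.
\end{enumerate}
\end{lem}
\begin{proof}
We first check that (ii) holds for $w$ if (i) holds for the rules in $w$. Once the last letter of $w$ has been applied, all intermediate results have at least one entry. On such elements a transparent symbol just prefixes itself. Therefore each step preserves the base, and its output determines its input; in the case of a record, the output also determines the value of the address. Removing the letters one at a time from the left gives the ``only if'' part, and the ``if'' part is clear.

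We now prove (i) by induction on $N$. By the above, (ii) applies to $L_u$ and $R_u$. We claim that
$$
L_u(\bar a;z)=L_u(\bar a';z')\quad\text{iff}\quad R_u(\bar a;z)=R_u(\bar a';z').
$$
For a sorting rule this holds since both words have the same addresses. For an extraction rule, every address in $L_u$ has the form $ko$ or $kv^N_jx_1$, and the second form does occur because $\rk(t)\geq p>0$. The value of $kv^N_jx_1$ is $k\cdot v^N_j\cdot\nu(a_1)$. Hence both equations say that $z=z'$ and $\nu(a_1)=\nu(a_1')$.

So $u$ is well-defined, and it is injective on each of the two parts of its domain. It preserves bases by (ii). Since $R_u$ begins with an opaque letter and contains only rules of level less than $N$, the outputs in the first case begin with an opaque entry different from all $\mathsf r(N',\gamma)$ with $N'\geq N$. The outputs in the second case begin with some $\mathsf r(N,\gamma)$. This proves the remaining assertions.
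\end{proof}

A term $t=wx_m$ with variables among $x_1,\ldots,x_n$ \emph{induces} the $n$-ary operation $t(\bar a)=w(\bar a;a_m)$. If $u$ is an extraction rule of level $N$ built from $t$, then
\begin{equation}\label{EQ:extraction}
L_u(\bar a;z)=t(c_1,\ldots,c_n),\quad\text{where } c_m=v^N_m(e(z))\text{ and } c_j=v^N_j(a_1)\text{ for } j\neq m.
\end{equation}
Indeed, each address of $w$ has the same value under $\bar c$ as the corresponding address of $L_u$ has under $\bar a$; for $kx_m$, this value is $k\cdot v^N_m\cdot o$.

\begin{lem}\label{LEM:reduce}
For every rule $u$ and all addresses $\bar\eta$, the words $u\,L_u[\bar\eta]$ and $R_u[\bar\eta]$ act in the same way under every assignment. Every term induces the same operation as some reduced term of smaller or equal rank.
\end{lem}
\begin{proof}
Given $\bar a$, put $c_j=k(a_i)$ if $\eta_j=kx_i$, and $c_j=k\cdot o$ if $\eta_j=ko$. Then $w[\bar\eta](\bar a;z)=w(\bar c;z)$ for every word $w$, so the first statement follows from the definition of $u$.

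Starting from any term, keep replacing segments $u\,L_u[\bar\eta]$ by $R_u[\bar\eta]$. Each step removes an occurrence of a rule and introduces only rules of lower level. Hence the numbers of occurrences of rules of each level, listed from the highest level downwards, decrease lexicographically, and the process ends with a reduced term.

No step increases the rank. A sorting rule only permutes records. An extraction rule built from $t$ and $p$ introduces the single record $(p,\eta_1)$. If this record is foreign, then so are those records of $L_u[\bar\eta]$ which come from foreign records of $t$, and the join of their labels is $\rk(t)\geq p$.
\end{proof}

Let $\M$ be the set of unary operations induced by terms in the variable $x_1$. For an ideal $I$ of $\Pos$, let $\C_I$ be the set of all operations induced by terms whose rank lies in $I$.

\begin{lem}\label{LEM:clone}
$\C_I$ is a clone, and $\C_I\uo=\M$. In particular, $\M$ is a monoid.
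\end{lem}
\begin{proof}
Terms in one variable have rank $0$, so $\C_I\uo=\M$ and $\J\subseteq\C_I$. Let $t=wx_m$ be a term in $x_1,\ldots,x_n$, and let $s_j=w_jx_{i_j}$, $1\leq j\leq n$, be terms. If $w_j\in K$, let $\eta_j$ be the address $w_jx_{i_j}$. Otherwise let $\eta_j=k_jo$, where $k_j$ is the longest initial segment of $w_j$ which lies in $K$. In the latter case $s_j(\bar a)=k_j\cdot z$ for some $z$ which begins with an opaque entry, by Lemma~\ref{LEM:injective}. So in both cases we have
$$
\nu(k(s_j(\bar a)))=(k\eta_j)(\bar a)\qquad\text{for all }k\in K.
$$
It follows that the composite $t(s_1,\ldots,s_n)$ is induced by the term $w[\bar\eta]\,w_mx_{i_m}$. A record which is not foreign in $t$ turns into a record whose address ends in $o$ or in $x_{i_m}$, and which therefore is not foreign either. Thus the new term has rank at most $\rk(t)\vee\rk(s_m)$.
\end{proof}

\begin{lem}\label{LEM:generators}
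$\C_I$ is generated by $\M$ and the operations $b_p$ with $p\in I\setminus\{0\}$.
\end{lem}
\begin{proof}
The operation $b_p$ is induced by the term $(p,x_2)x_1$, which has rank $p$. So the generators belong to $\C_I$.

Conversely, let $t$ be a term with $\rk(t)\in I$. If $t$ has no records, then it induces an operation in $\cl{\M}$. Otherwise write $t=kwk'x_m$, where $k,k'\in K$ and $w$ begins and ends with an opaque letter. List the occurrences of records in $w$ as $(p_1,\eta_1),\ldots,(p_r,\eta_r)$, putting the foreign ones first. Replacing the $i$-th of them by $(p_i,x_i)$, for each $i$, we get a word $w'$ with $w=w'[\bar\eta]$. There is a sorting rule $u$ with $R_u=w'$. By Lemma~\ref{LEM:reduce}, $t$ induces the same operation as
$$
k\,u\,(p_1,\eta_1)\cdots(p_r,\eta_r)\,k'x_m.
$$
The part of this term to the right of the foreign records involves only $x_m$, and so induces an operation in $\cl{\M}$. Each foreign record $(p_i,k_ix_j)$ then applies $b_{p_i}$ with second argument $k_i(x_j)$, and $p_i\in I$. Finally, $k\circ u\in\M$.
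\end{proof}

We show next that the $\C_I$ exhaust the monoidal interval of $\M$. The bit $\varepsilon$ in the tuples serves the following lemma.

\begin{lem}\label{LEM:pol}
Every operation in $\Pol(\M)$ is induced by a term.
\end{lem}
\begin{proof}
Let $f\in\Pol(\M)$ be $n$-ary. Then $g=f(\ell^n_1,\ldots,\ell^n_n)\in\M$ is induced by a term $wk_0x_1$ in the variable $x_1$, where $k_0\in K$ and $w$ is empty or ends with an opaque letter. Take any $\bar a\in X^n$ and put $c_\varepsilon=\cl{\varepsilon;a_1,\ldots,a_n}$. Then $g(c_0)=f(\bar a)=g(c_1)$. By Lemma~\ref{LEM:injective}(ii), we have $k_0(c_0)=k_0(c_1)$, and $\nu(k(c_0))=\nu(k(c_1))$ for every address $kx_1$ in $w$.

If a string $k\in K$ does not end with one of $\ell^n_1,\ldots,\ell^n_n$, then $k(c_\varepsilon)$ and $\nu(k(c_\varepsilon))$ are both equal to $k\cdot c_\varepsilon$, which depends on $\varepsilon$. Hence every occurrence of $x_1$ in $wk_0x_1$ is immediately preceded by some $\ell^n_i$. Replace each such $\ell^n_ix_1$ by $x_i$. The resulting term maps every $\bar a\in X^n$ to $g(\cl{0;a_1,\ldots,a_n})=f(\bar a)$.
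\end{proof}

\begin{lem}\label{LEM:onto}
Every clone $\C$ with $\C\uo=\M$ equals $\C_I$ for some ideal $I$.
\end{lem}
\begin{proof}
Put $I=\{0\}\cup\{p: b_p\in\C\}$. We claim that if $f\in\C$ is induced by a reduced term $t=wx_m$, then every label $p\leq\rk(t)$ lies in $I$. Choose $N$ greater than the level of $t$, and let $u$ be the extraction rule of level $N$ for $t$ and $p$. By \eqref{EQ:extraction} and the definition of $u$,
$$
b_p(z,y)=u(f(c_1,\ldots,c_n)),\quad\text{where } c_m=v^N_m(e(z))\text{ and } c_j=v^N_j(y)\text{ for } j\neq m.
$$
Since $u$, $e$ and the guards belong to $\M$, we get $b_p\in\C$, as claimed.

For labels $q,r\in I$, the operation $b_q(b_r(x_1,x_2),x_2)$ is in $\C$, and it is induced by the reduced term $(q,x_2)(r,x_2)x_1$ of rank $q\vee r$. By the claim, $I$ contains every $p\leq q\vee r$, so $I$ is an ideal. Every $f\in\C$ is induced by a reduced term, by Lemmas~\ref{LEM:pol} and~\ref{LEM:reduce}, so the claim also yields $\C\subseteq\C_I$. The reverse inclusion is Lemma~\ref{LEM:generators}.
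\end{proof}

It remains to prove that distinct ideals give distinct clones. We do so by showing that on suitable arguments, a reduced term simply copies itself onto the stack.

\begin{defn}
For a word $w$, an assignment $\bar a$ and $d\in D$, the \emph{transcript} $\tr_{d,\bar a}(w)$ is the string of entries obtained from $w$ as follows. Transparent symbols and $e$ are kept, a rule $u$ of level $N$ is replaced by $\mathsf r(N,A_u\cap d)$, and a record $(p,\eta)$ by $\mathsf b(A_p\cap d,\eta(\bar a))$.

The \emph{support} of a term is the smallest set which contains the labels and rules occurring in the term and which, with every rule $u$, contains the labels and rules occurring in $L_u$.
\end{defn}

Supports are finite, by induction on the level.

\begin{lem}\label{LEM:transcript}
Let $t=wx_m$ be a reduced term of level less than $N$ in the variables $x_1,\ldots,x_n$. Let $c_1,\ldots,c_n\in X$, and put $a_j=v^N_j\cdot c_j$. If $d=\ind(c_m)$ separates the support of $t$, then
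$$
t(\bar a)=\tr_{d,\bar a}(w)\cdot a_m.
$$
\end{lem}
\begin{proof}
The addresses $kx_j$ and $ko$ have the values $k\cdot v^N_j\cdot\nu(c_j)$ and $k\cdot o$ under $\bar a$. Looking for the first guard of level $N$ in such a value, we see the following.
\begin{enumerate}
\item[$(*)$] An address $\zeta$ of level less than $N$ is determined by $\zeta(\bar a)$. If $\zeta(\bar a)=k\cdot y$, where $k\in K$ has level less than $N$, then $\zeta=k\eta$ for an address $\eta$ with $\eta(\bar a)=y$.
\end{enumerate}

We use induction on $N$ and, for fixed $N$, on the length of $w$. The empty word is trivial, so let $w=\alpha w_0$ for a letter $\alpha$. By the induction hypothesis,
$$
y:=w_0(\bar a;a_m)=\tr_{d,\bar a}(w_0)\cdot v^N_m\cdot c_m.
$$
This element has index $d$ and at least one entry. Hence $\alpha$ acts on $y$ by prefixing its transcript, unless $\alpha$ is a rule $u$ and $y=L_u(\bar a';z)$ for some $\bar a'$ and $z$. We assume the latter and derive a contradiction.

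By Lemma~\ref{LEM:injective}(ii) we have $\ind(z)=d$. Furthermore,
$$
y=\tr_{d,\bar a'}(L_u)\cdot z.
$$
This is obvious for a sorting rule. If $u$ is an extraction rule of level $N'<N$, built from a term $t'$, then it follows from \eqref{EQ:extraction} and the induction hypothesis for $N'$ and $t'$; note that the support of $t'$ is contained in that of $t$.

We compare the two expressions for $y$. Since $L_u$ has level less than $N$, the guard $v^N_m$ is not an entry of $\tr_{d,\bar a'}(L_u)$. So $L_u$ is not longer than $w_0$, and the initial segment $w_1$ of $w_0$ of the same length as $L_u$ satisfies
$$
\tr_{d,\bar a}(w_1)=\tr_{d,\bar a'}(L_u).
$$
As $d$ separates the support of $t$, the words $w_1$ and $L_u$ can differ only in the addresses of their records. Moreover, corresponding addresses have equal values, under $\bar a$ and $\bar a'$ respectively.

If $u$ is a sorting rule, then the addresses of $L_u$ are distinct variables, and so $w_1$ is an instance of $L_u$. Let $u$ be an extraction rule. By $(*)$, an address $ko$ in $L_u$ corresponds to the same address in $w_1$. Any other address in $L_u$ has the form $kx_1$, where $k$ ends with a guard and has level less than $N$, and its value is $k\cdot\nu(a_1')$. By $(*)$, it corresponds to an address $k\eta$ in $w_1$ with $\eta(\bar a)=\nu(a_1')$, and this last condition determines $\eta$. Thus $w_1=L_u[\eta]$. In both cases $u$ is followed in $t$ by an instance of $L_u$, although $t$ is reduced.
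\end{proof}

\begin{lem}\label{LEM:distinct}
For a label $p$ and an ideal $I$ we have $b_p\in\C_I$ iff $p\in I$.
\end{lem}
\begin{proof}
One direction is contained in Lemma~\ref{LEM:generators}. For the other, let $b_p$ be induced by a term $t=wx_m$ in $x_1,x_2$ with $\rk(t)\in I$. By Lemma~\ref{LEM:reduce} we may assume that $t$ is reduced. Choose $N$ greater than the level of $t$, and $d\in D$ which separates the union of $\{p\}$ and the support of $t$. Put $a_j=v^N_j\cdot d$ for $j=1,2$. Lemma~\ref{LEM:transcript} gives
$$
\tr_{d,\bar a}(w)\cdot v^N_m\cdot d=b_p(a_1,a_2)=\mathsf b(A_p\cap d,\,v^N_2\cdot d)\cdot v^N_1\cdot d.
$$
Therefore $m=1$, and $w$ is a single record whose label is $p$ and whose address has the value $v^N_2\cdot d$. By $(*)$ this address is $x_2$. Hence $p=\rk(t)\in I$.
\end{proof}

In view of Fact~\ref{FACT:ideals}, the following proposition completes the proof of Theorem~\ref{THM:main}.

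\begin{prop}
The map $I\mapsto\C_I$ is an isomorphism from the lattice of ideals of $\Pos$ onto the monoidal interval of $\M$.
\end{prop}
\begin{proof}
Its range is the monoidal interval of $\M$, by Lemmas~\ref{LEM:clone} and~\ref{LEM:onto}. Clearly $I\subseteq J$ implies $\C_I\subseteq\C_J$, and the converse holds by Lemma~\ref{LEM:distinct}.
\end{proof}

\section{Intervals of monoids and of groups}\label{SEC:groups}

In Theorem~\ref{THM:all}, we have seen that each of (ii)--(v) implies (i), and that (i) implies (ii) and hence (iii). The next proposition shows that (iii) implies (iv).

\begin{prop}
The lattice $\Cl(X)$ is isomorphic to an interval of $\Mon(X)$.
\end{prop}
\begin{proof}
The set $Y$ of eventually constant sequences $y=(y_1,y_2,\ldots)$ in $X$ has size $\kappa$, so we may work in $\Mon(Y)$. For a clone $\C$ on $X$, let $\widetilde\C$ consist of all maps
\begin{equation}\label{EQ:Phi}
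\Phi\colon y\mapsto\bigl(f_1(y_1,\ldots,y_n),\ldots,f_m(y_1,\ldots,y_n),y_{n+1},y_{n+2},\ldots\bigr),
\end{equation}
where $n\geq 1$, $m\geq 0$, and $f_1,\ldots,f_m\in\C$ are $n$-ary. In such a representation, $n$ and $m$ can be increased by the same amount by adding dummy variables and projections. It follows that $\widetilde\C$ is a monoid. For an $n$-ary $f\in\O$ put $\hat f(y)=(f(y_1,\ldots,y_n),y_1,y_2,\ldots)$. Then $\hat f\in\widetilde\C$ iff $f\in\C$. Hence $\C\mapsto\widetilde\C$ is an order embedding into the interval $[\widetilde\J,\widetilde\O]$.

Let $\N$ be any monoid in this interval, and put $\C=\{f\in\O:\hat f\in\N\}$. Since $\widetilde\J\subseteq\N$, the set $\C$ contains $\J$, and within $\N$ we can permute, duplicate and delete finitely many coordinates. Suppose that the map $\Phi$ of \eqref{EQ:Phi} lies in $\N$. Duplicate the block $y_1,\ldots,y_n$, apply $\Phi$, and delete all of the first $m$ coordinates except the $i$-th. The result is $\hat f_i$, so $f_i\in\C$. Thus $\N\subseteq\widetilde\C$.

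Conversely, let $f_1,\ldots,f_m\in\C$ be $n$-ary. For $i=m,\ldots,1$ in turn, copy the block $y_1,\ldots,y_n$ to the front, apply $\hat f_i$, and delete the copy. This shows that $\N$ contains
$$
y\mapsto\bigl(f_1(y_1,\ldots,y_n),\ldots,f_m(y_1,\ldots,y_n),y_1,y_2,\ldots\bigr).
$$
Deleting $y_1,\ldots,y_n$ we obtain $\Phi\in\N$, so $\widetilde\C\subseteq\N$. If instead we apply $\hat g$ for an $m$-ary $g\in\C$, and then delete the coordinates $2,\ldots,m+1$, we obtain $g(f_1,\ldots,f_m)\in\C$. Hence $\C$ is a clone and $\N=\widetilde\C$.
\end{proof}

For groups we rely on the following theorem.

\begin{fact}[T\r{u}ma \cite{Tum89}]\label{FACT:tuma}
Every algebraic lattice is isomorphic to an interval $[H,G]$ of the subgroup lattice of some group $G$.
\end{fact}

One cannot expect $G$ to act faithfully on $X$. However, an interval can be pulled back along a surjective homomorphism, and by a result of de Bruijn \cite{dB57} the free group of rank $2^\kappa$ does act faithfully on $X$. We include the short proof of the latter.

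\begin{prop}
Every algebraic lattice $\L$ with at most $2^\kappa$ compact elements is isomorphic to an interval of $\Gr(X)$.
\end{prop}
\begin{proof}
Let $\L\cong[H,G]$ as in Fact~\ref{FACT:tuma}; in this proof, angle brackets denote generated subgroups. We first reduce the size of $G$. The groups $\cl{H,g}$, $g\in G$, are compact in $[H,G]$, so all of them are obtained by letting $g$ range over a set $S$ of size at most $2^\kappa$. Closing off in $\omega$ steps, we find a subgroup $G'\supseteq S$ of size at most $2^\kappa$ such that
$$
\cl{H,E}\cap G'=\cl{H\cap G',E}\qquad\text{for all finite }E\subseteq G'.
$$
Put $H'=H\cap G'$. Every $B\in[H,G]$ equals $\cl{H,B\cap G'}$ because $S\subseteq G'$, and every $B'\in[H',G']$ equals $\cl{H,B'}\cap G'$ by the displayed equation. So $B\mapsto B\cap G'$ is an isomorphism from $[H,G]$ onto $[H',G']$.

Let $F$ be the free group whose basis is the power set of $\kappa$, and let $\pi\colon F\to G'$ be a surjective homomorphism. By the correspondence theorem, $[\pi^{-1}(H'),F]\cong[H',G']\cong\L$.

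For $d\in D$, let $F_d$ be the free group whose basis is the power set of $d$. The map $A\mapsto A\cap d$ extends to a homomorphism $F\to F_d$, through which $F$ acts on $F_d$ by left translations. A non-trivial reduced word in $F$ involves only finitely many sets $A$, and it remains reduced in $F_d$ as soon as these sets have distinct intersections with $d$. Hence $F$ acts faithfully on the disjoint union of the $F_d$, a set of size $\kappa$. So $F$ is isomorphic to a permutation group on $X$, and $[\pi^{-1}(H'),F]$ to an interval of $\Gr(X)$.
\end{proof}

This finishes the proof of Theorem~\ref{THM:all}.

\section{Concluding remarks and an open problem}

Theorem~\ref{THM:all} becomes false if the interval in (iii) is required to contain one of the two ends of $\Cl(X)$. A finitely generated clone is countable, so in an interval $[\J,\C]$ every compact element has only countably many compact elements below it. This excludes the chain $\omega_1+2$.

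At the other end, it is well known that any countably many operations lie in a finitely generated clone. Indeed, a pairing function reduces the statement to unary operations $g_0,g_1,\ldots$, and these can be written as $g_i(x)=h(s^i(c),x)$ with one binary operation $h$, one unary operation $s$ and one constant $c$. Consequently $\O$ is not the union of a strictly increasing sequence of clones, and no interval $[\C,\O]$ is isomorphic to the chain $\omega+1$. This obstruction disappears for lattices whose largest element is compact, and we have not been able to decide that case.

\begin{prob}
Let $\L$ be an algebraic lattice with at most $2^{|X|}$ compact elements, whose largest element is compact. Is there a clone $\C$ on $X$ such that $[\C,\O]\cong\L$?
\end{prob}

\end{document}
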